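# Universality on the level sets of the center Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with one-dimensional center and minimal strong foliations. Assuming that $f$ has blender-horseshoes of both types, Díaz, Gelfert, Rams and Zhang proved that the ergodic measures with a given interior center exponent $\chi$ realize every entropy below the entropy $H(\chi)$ of the level set. We prove that they realize every aperiodic ergodic *system* of entropy below $H(\chi)$, each on a minimal uniquely ergodic set. In particular, there are nonhyperbolic Bernoulli measures of every entropy in $(0,H(0))$. We also prove that any two ergodic measures with exponent $\chi$ are joined by a path of such measures. Below $H(\chi)$, the entropy along the path can be prescribed. For $\chi\neq0$ no blenders are needed. For $\chi=0$ we use only the property SH, which blenders imply.

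## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed manifold $M$ with a partially hyperbolic splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$, where $\dim E^c=1$. Put
$$\varphi=\log\|Df|_{E^c}\|,\qquad S_n(y)=\sum_{j=0}^{n-1}\varphi(f^jy).$$
The *exponent* of an invariant probability measure $\mu$ is $\int\varphi\,d\mu$. Its extreme values are $\chi_{\min}$ and $\chi_{\max}$. Let $\mathcal M_{\rm erg,\chi}$ be the set of ergodic measures with exponent $\chi$, with the weak\* topology. Let
$$\mathcal L(\chi)=\Big\{y:\lim_{n\to\pm\infty}\tfrac1n\log\|Df^n|_{E^c(y)}\|=\chi\Big\},\qquad H(\chi)=h_{\rm top}(f,\mathcal L(\chi)),$$
where $h_{\rm top}$ is Bowen's entropy [Bo].

### Known results

Let $\mathrm{BM}^1(M)$ be the class of such maps for which both strong foliations are minimal and there are a stable and an unstable blender-horseshoe. By Crovisier–Potrie [CP, Theorem C] and the density of blender-horseshoes (see [DGRZ, §1.4]), this class is open and dense among the robustly transitive nonhyperbolic maps of our setting. The result we improve is the following.

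**Theorem** (Díaz–Gelfert–Rams–Zhang [DGRZ, Theorem A]). *Let $f\in \mathrm{BM}^1(M)$, $\chi\in(\chi_{\min},\chi_{\max})$ and $\varepsilon>0$. Then $\mathcal M_{\rm erg,\chi}$ contains a path along which the entropy varies continuously from $0$ to a value above $H(\chi)-\varepsilon$.*

The other closest results are these.

- At $\chi=0$, Bochi–Bonatti–Díaz [BBD] constructed compact invariant sets of positive entropy with uniformly vanishing exponent. Bonatti–Díaz–Kwietniak [BDK] constructed fully supported nonhyperbolic ergodic measures of positive entropy. For elliptic cocycles, Díaz–Gelfert–Rams [DGR] obtained loosely Bernoulli measures with zero exponent.
- For $\chi\ne0$ and $f\in\mathrm{BM}^1(M)$, the variational principle for $H(\chi)$ is due to Díaz–Gelfert–Zhang [DGZ].
- For $C^{1+\alpha}$ maps in $\mathrm{BM}^1(M)$ and nonzero exponents, Hou–Tian [HT, Theorem C] constructed analytic paths with prescribed values of exponent and entropy at the endpoints. The endpoint measures themselves are not prescribed.
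- Crispin–Díaz [CD] proved density results for zero-entropy measures in level sets of the center exponent.
- Hou–Lin–Tian–Yuan–Zhao [HLTYZ] realized prescribed entropies and averages on uniquely ergodic sets, for expansive systems with shadowing and for some symbolic systems.
- Universality without a constraint on the exponent is known under specification-type hypotheses [QS, Bu, CM].

### New results

Let $W_r(x)$ be the closed ball of radius $r$ in the strong unstable leaf of $x$. Following Pujals–Sambarino [PS], we say that $f$ has **SH** if there are $R,c,C>0$ such that every $W_R(x)$ contains a point $y$ with $S_n(y)\ge cn-C$ for all $n\geq0$. Our hypothesis is:

> $(*)$ Both strong foliations are minimal and $\chi\in(\chi_{\min},\chi_{\max})$. If $\chi=0$, then $f$ and $f^{-1}$ have SH.

Every $f\in\mathrm{BM}^1(M)$ satisfies $(*)$ for all $\chi\in(\chi_{\min},\chi_{\max})$. Indeed, by minimality, every large strong unstable ball contains a disk of the superposition region of the unstable blender-horseshoe. The image of such a disk under the blender map contains another one [DGRZ, §5]. So the disk contains a point that stays forever in the blender, where $E^c$ is uniformly expanded. The same argument applies to $f^{-1}$.

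Subshifts are two-sided, nonempty and over finite alphabets. A subshift is *aperiodic* if it has no periodic points.

**Theorem A.** *Assume $(*)$. Then $H(\chi)=\sup\{h_\mu(f):\mu\in\mathcal M_{\rm erg,\chi}\}>0$. For every aperiodic subshift $(X,\sigma)$ with $h_{\rm top}(X)<H(\chi)$, there are a compact invariant set $K\subset M$ and a continuous factor map $\pi:K\to X$ such that:*

1. *$S_n/n\to\chi$ uniformly on $K$;*
2. *$\pi$ is injective on a Borel set that has full measure for every invariant measure on $K$.*

*If $X$ is minimal, then $K$ can be chosen minimal.*

By (2), $\pi$ is an isomorphism from $(K,\mu)$ to $(X,\pi_*\mu)$ for every invariant measure $\mu$. Also, $\pi_*$ is an affine homeomorphism between the two simplices of invariant measures.

**Corollary.** *Assume $(*)$.*

*(a) Every ergodic automorphism of a nonatomic standard probability space with entropy less than $H(\chi)$ is isomorphic to $(M,f,\mu)$ for some $\mu\in\mathcal M_{\rm erg,\chi}$ whose support is minimal and uniquely ergodic.*

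*(b) Every metrizable Choquet simplex is affinely homeomorphic to the simplex of invariant measures of a minimal set contained in $\mathcal L(\chi)$.*

*Proof.* (a) By the Jewett–Krieger theorem [Kr1], the automorphism has a minimal uniquely ergodic subshift as a model. This subshift is aperiodic and has the same entropy, so Theorem A applies.

(b) By [Do], the simplex is that of an infinite minimal subshift. A tower of large constant height over it is again such a subshift. It has the same simplex and arbitrarily small entropy. ∎

**Theorem B.** *Assume $(*)$ and let $\mu_0,\mu_1\in\mathcal M_{\rm erg,\chi}$. Let $u:[0,1]\to[0,\infty)$ be continuous, with $u(0)=h_{\mu_0}(f)$ and $u(1)=h_{\mu_1}(f)$. Suppose that $\max u<H(\chi)$, or that $u$ is affine and $\min u<H(\chi)$. Then $\mu_0$ and $\mu_1$ are joined by a continuous path $(\mu_t)$ in $\mathcal M_{\rm erg,\chi}$ with*
$$h_{\mu_t}(f)=u(t)\quad(0\le t\le1),\qquad \operatorname{supp}\mu_t=M\quad(0<t<1).$$

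Thus any two measures in $\mathcal M_{\rm erg,\chi}$ are joined by a path with continuous entropy: join each of them to a measure of zero entropy. In particular, the whole set of nonhyperbolic ergodic measures is path connected. So is each joint level set $\{\mu\in\mathcal M_{\rm erg,\chi}:h_\mu(f)=s\}$ with $0\le s<H(\chi)$.

Theorems A and B contain [DGRZ, Theorem A] and go beyond it in three ways. They prescribe the isomorphism type instead of just the entropy. They prescribe the endpoints of the path and the entropy along it. They need no blenders when $\chi\neq0$. We do not treat $\chi=\chi_{\min},\chi_{\max}$, and we do not know whether SH can be dropped at $\chi=0$.

**Sharpness.** The threshold $H(\chi)$ cannot be raised, since $K\subset\mathcal L(\chi)$. In general, $\pi$ cannot be a conjugacy. Indeed, by expansivity near a hyperbolic set, equivariant maps $X\to M$ with hyperbolic image form a discrete subset of the separable space $C(X,M)$. So a given $X$ has a topological copy satisfying (1) for only countably many $\chi\ne0$. Aperiodicity is also needed, since there are only countably many hyperbolic periodic orbits.

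**Method.** We construct equivariant maps $\psi_k:X\to M$ with exponents slightly below $\chi$. Each comes with a supply of excursions whose exponent exceeds $\chi$. A feedback rule uses these excursions to produce both the next map and the next supply, inside an ever smaller region of $X\times M$. An initial coding ensures that the point of $M$ determines the point of $X$.

The successive corrections descend from [GIKN] and [DGRZ], the feedback at all scales from [BBD], and the markers from Krieger [Kr2].

## 2. Orbit segments

A change of metric changes $\varphi$ by a continuous coboundary, which affects neither the hypotheses nor the conclusions. Using [Go], fix a continuous Riemannian metric for which the three bundles are orthogonal, $\operatorname{diam}M\le1$, and, for some $\lambda\in(0,1)$,
$$\|Df|_{E^{ss}}\|\le\min\{\lambda,e^{\varphi}\},\qquad\|Df^{-1}|_{E^{uu}}\|\le\lambda .$$
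Put $\Lambda=(1-\lambda)^{-1}$ and $\|\varphi\|=\max|\varphi|$. Let $d_u$ be the distance along strong unstable leaves, and let
$$\omega(\delta)=\max\big\{\delta,\ \sup\{|\varphi(y)-\varphi(z)|:d(y,z)\le\delta\}\big\}.$$
We metrize the weak\* topology by $d_*(\mu,\mu')=\sup|\int g\,d\mu-\int g\,d\mu'|$, where $g$ ranges over the $1$-Lipschitz functions $M\to[0,1]$.

We often use a standard fact about compact systems: if a continuous function has integral less than $c$ for every invariant measure, then its Birkhoff averages are eventually less than $c$, uniformly.

A *segment* $(y,n)$ is the orbit piece of length $n$ starting at $y$. Its empirical measure is $\mathcal E_n(y)=\frac1n\sum_{j<n}\delta_{f^jy}$.

A *$\delta$-chain* is a sequence of segments $(y_0,n_0),\dots,(y_k,n_k)$ with $n_i\geq1$ and $y_{i+1}\in W_\delta(f^{n_i}y_i)$. Put $t_i=n_0+\dots+n_{i-1}$. The *join* of the chain is $y=f^{-t_k}y_k$. Its orbit coincides with the last segment from time $t_k$ on. Summing a geometric series gives
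$$d_u(f^{t_i+j}y,f^jy_i)\le\Lambda\delta\lambda^{n_i-j}\qquad(0\le j\le n_i).\tag{2.1}$$

For $a>0$ and $C\ge0$, a segment $(y,n)$ is *$(a,C)$-stable* if $S_j(y)\le C-aj$ for $0\le j\le n$. Here $n=\infty$ is allowed. The next lemmas are versions of the stable manifold theorem and of the Liao–Gan shadowing lemma [Ga].

**Lemma 2.1 (tracking).** *Given $a,C$, there are $L\ge1$ and $\delta_0>0$ with the following property. If $(y,n)$ is $(a,C)$-stable and $d(y,z)\le\delta_0$, then some $z'\in W_{Ld(y,z)}(z)$ satisfies*
$$d(f^jz',f^jy)\le Le^{-aj/2}d(y,z)\qquad(0\le j\le n).$$

*Proof.* Work in a finite atlas and write $z=y+v$. Then $fz=fy+Df_yv+o(|v|)$. At scale $O(|v|)$, the strong unstable leaf of $fz$ is a graph over $E^{uu}(fy)$ with slope $o(1)$. So it contains a point $\tilde z=fy+Df_yv^{cs}+o(|v|)$, where $v^{cs}$ is the component of $v$ in $E^{ss}\oplus E^c$. The errors are uniform, and $|Df_yv^{cs}|\le e^{\varphi(y)}|v|$. Hence there are $L',\delta'>0$ such that, for any points with $d(y,z)\le\delta'$,
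$$d_u(\tilde z,fz)\le L'd(y,z),\qquad d(\tilde z,fy)\le e^{\varphi(y)+a/2}d(y,z).$$

Take $\delta_0=e^{-C}\delta'$ and iterate. This gives $z_0=z,z_1,\dots,z_n$ with $d(z_j,f^jy)\le e^{C-aj/2}d(y,z)$. The point $z'=f^{-n}z_n$ satisfies $d_u(f^jz',z_j)\le\Lambda L'e^{C-aj/2}d(y,z)$. So $L=(1+\Lambda L')e^C$ works. The case $n=\infty$ follows by compactness. ∎

**Lemma 2.2 (connecting).** *Suppose that the strong unstable foliation is minimal. Given $a,C$ and $\delta>0$, there is $T$ such that, for every $z\in M$ and every $(a,C)$-stable $(y,n)$, some $z'\in W_\delta(z)$ satisfies*
$$d(f^{T+j}z',f^jy)\le\delta e^{-aj/2}\qquad(0\le j\le n).$$

*Proof.* We have $f^TW_{\delta/2}(z)\supset W_{\lambda^{-T}\delta/2}(f^Tz)$. By minimality and compactness, for large $T$ this set is $\min\{\delta_0,\delta/(2L)\}$-dense for every $z$. Apply Lemma 2.1 and pull back by $f^T$. ∎

**Lemma 2.3 (shadowing).** *Given $a,C$, there are $N_0$, $L\geq1$ and $\delta_0>0$ with the following property. Let $(y_i,n_i)_{i\in\mathbb Z}$ be $(a,C)$-stable segments with $n_i\ge N_0$ and $d(f^{n_i}y_i,y_{i+1})\le\delta\le\delta_0$. Put $t_0=0$ and $t_{i+1}=t_i+n_i$. Then exactly one point $z$ satisfies*
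$$d(f^{t_i+j}z,f^jy_i)\le L\delta\qquad(i\in\mathbb Z,\ 0\le j<n_i).$$
*Moreover, each $(f^{t_i}z,\infty)$ is $(a/4,C)$-stable.*

*Proof.* Let $L_1$ be the tracking constant for $(a,C)$. Choose $N_0$ with $L_1e^{-aN_0/2}\le\frac12$ and $aN_0\ge2C$. Suppose a point is within $2\delta$ of $y_i$. After moving it by at most $2L_1\delta$ along its leaf, it tracks $(y_i,n_i)$ and ends within $2\delta$ of $y_{i+1}$. Do this successively for $-k\le i\le k$, take the join, and pass to a subsequential limit. This gives $z$, with $L=2L_1(1+\Lambda)$.

Since $S_{n_i}(y_i)\le-an_i/2$, every such $z$ satisfies the last assertion once $\omega(L\delta_0)\le a/4$.

Let $\tilde z$ be another such point. Apply Lemma 2.1 to $(f^{t_i}z,\infty)$ and $f^{t_i}\tilde z$. The resulting point $z'$ lies in the local strong unstable leaf of $f^{t_i}\tilde z$, and their forward orbits stay $O(\delta)$-close. For small $\delta_0$, uniform expansion forces $z'=f^{t_i}\tilde z$. Thus $d(z,\tilde z)=O(e^{-a|t_i|/8})$ as $i\to-\infty$, so $z=\tilde z$. ∎

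## 3. Consequences of $(*)$

Assume $(*)$ from now on. A segment $(y,n)$ is *$\eta$-straight* if $|S_j(y)-j\chi|\le\eta n$ for $0\le j\le n$.

A number $s\ge0$ is *attainable* if there is a scale $\rho>0$ with the following property. For every $\eta>0$ and infinitely many $n$, there is an $(n,\rho)$-separated set of at least $e^{ns}$ points $y$ for which $(y,n)$ is $\eta$-straight. The pair $(\mu,s)$ is *admissible* at scale $\rho$ if one can also require $d_*(\mathcal E_n(y),\mu)<\eta$.

Let $H^*$ be the supremum of the attainable numbers. A long $\eta$-straight segment, read backwards, is $3\eta$-straight for $(f^{-1},-\chi)$. So $H^*$, like $(*)$, is unchanged when $(f,\chi)$ is replaced by $(f^{-1},-\chi)$.

**Lemma 3.1.**

*(a) Every $s\in[0,H(\chi))$ is attainable.*

*(b) If $0\le s<H^*$, then some pair $(\mu,s)$ is admissible.*

*(c) If $\mu\in\mathcal M_{\rm erg,\chi}$, and $s=0$ or $0<s<h_\mu(f)$, then $(\mu,s)$ is admissible.*

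*Proof.* (a) Choose $s'>s$ and $\rho$ such that the Bowen entropy of $\mathcal L(\chi)$ at scale $2\rho$ exceeds $s'$. Suppose that $s$ is not attainable. Then, for some $\eta$ and all large $n$, the set $G_n=\{y:(y,n)\text{ is }\eta\text{-straight}\}$ is covered by at most $e^{ns}$ Bowen $(n,2\rho)$-balls. But $\mathcal L(\chi)\subset\bigcup_{n\ge N}G_n$ for every $N$, and $\sum_{n\ge N}e^{n(s-s')}\to0$. This is a contradiction.

(b) Take an attainable $s'>s$. For each $k$, cover the space of probability measures by finitely many $1/k$-balls. For some $n\geq k$, one ball contains the empirical measures of at least $e^{ns}$ separated $1/k$-straight segments. Let $\mu$ be an accumulation point of the centers of these balls.

(c) By Birkhoff's theorem, the set of $y$ for which $(y,n)$ is $\eta$-straight and $d_*(\mathcal E_n(y),\mu)<\eta$ has measure tending to $1$. By Katok's entropy formula [Ka], there is $\rho$ such that, for large $n$, every set of measure at least $1/2$ contains an $(n,\rho)$-separated set of at least $e^{ns}$ points. ∎

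**From here through Proposition 5.1 we assume $\chi\le0$.**

**Lemma 3.2.** *Let $O\subset M$ be nonempty and open. There is $b_0>0$ such that:*

*(a) some nonperiodic point $q\in O$ converges, in both time directions, to a periodic orbit $P$ with exponent less than $\chi-2b_0$;*

*(b) for every $\delta>0$ and all large $n$, every ball $W_\delta(x)$ contains points $y^-$ and $y^+$ with*
$$S_n(y^-)\le(\chi-b_0)n,\qquad S_n(y^+)\ge(\chi+b_0)n .$$

*Proof.* (a) Fix $\chi_{\min}<c<c'<\chi$. Take an orbit along which $S_j-cj\to-\infty$, and start it at a time where this quantity is maximal. This gives a point $p$ with $S_j(p)\le cj$ for all $j\ge0$.

Fix a small $\delta$. By minimality there is $T$ such that, for each $n$, some $y$ satisfies $f^ny\in W_\delta(f^np)$ and $d(f^{n+T}y,p)\le\delta$. Then $d(f^{n+T}y,y)\le2\delta$. For large $n$, we also have $S_j(y)\le c'j$ for all $j\le n+T$. Apply Lemma 2.3 to the periodic repetition of $(y,n+T)$. By uniqueness, it gives a periodic orbit $P$. Its exponent is at most $c'+\omega(2L\delta)<\chi$.

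The strong unstable leaf of a point of $P$ is dense, so it contains a small ball lying in $O\setminus P$. Lemma 2.2 gives a point $q$ in that ball whose forward orbit converges to $P$.

(b) The point $y^-$ is obtained by connecting to $P$ with Lemma 2.2. If $\chi=0$, then $y^+$ comes from SH, because a bounded iterate of $W_\delta(x)$ contains a ball of radius $R$.

Suppose that $\chi<0$, and fix $c''\in(\chi,\min\{0,\chi_{\max}\})$. The points with forward exponent $\chi_{\max}$ form a nonempty union of strong stable leaves, so they are dense. For such a point $y$, let $\ell\ge1$ be the first time with $S_\ell(y)\ge c''\ell$. Then $(y,\ell)$ is $(|c''|,2\|\varphi\|)$-stable. Moreover, $\ell$ is as large as we wish if $y$ is close to $p$.

Take $\delta$ with $\omega((\Lambda+1)\delta)<(c''-\chi)/4$. Take $T$ from Lemma 2.2, and then $(y,\ell)$ with $\ell\gg T$. Starting from $x$, connect to $(y,\ell)$ repeatedly. The join of the resulting chain lies in $W_{(\Lambda+1)\delta}(x)$. For large $n$, and enough repetitions, it satisfies $S_n\ge\frac12(\chi+c'')n$. Since $\delta$ is arbitrarily small, (b) follows with $b_0$ small. ∎

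**Lemma 3.3.** $H^*>0$.

*Proof.* Fix $\delta$ so small that $\omega(2\Lambda\delta)\le b_0$ and every $W_\delta(x)$ contains two points at distance at least $\delta$. Fix $m$ such that $2\Lambda\lambda^m\le1/10$ and Lemma 3.2(b) applies with radius $\delta/10$ and time $m$.

Starting from any point, build $2\delta$-chains of $k$ segments of length $m$, as follows. Suppose that $i$ segments have been built, with join $y^{(i)}$. Choose freely one of the two distant points in the $\delta$-ball of the current endpoint. Within $\delta/10$ of it, start the next segment at a point $y^+$ if $S_{im}(y^{(i)})<\chi im$, and at a point $y^-$ otherwise.

Let $n=km$. By (2.1), the $2^k$ final joins are $(n,\delta/2)$-separated. Each final join $y$ satisfies
$$|S_{im}(y)-S_{im}(y^{(i)})|\le\Delta_n:=\sum_{j=1}^n\omega(2\Lambda\delta\lambda^j)=o(n).$$
Put $e_i=S_{im}(y)-\chi im$. Whenever $|e_i|>\Delta_n$, the increment $e_{i+1}-e_i$ is zero or has the sign opposite to $e_i$. Hence $|S_j(y)-\chi j|\le\Delta_n+4m\|\varphi\|$ for $j\le n$. So $(\log2)/m$ is attainable. ∎

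The next lemma turns straight segments into stable ones. For $\chi=0$, it plays the role of the approximation results in [DGS, YZ].

**Lemma 3.4 (letters).** *Let $(\mu,s)$ be admissible at scale $10\rho$, and let $\eta>0$. There is $a>0$ such that, for infinitely many $\ell$, there is an $(\ell,5\rho)$-separated set $E$ with $\#E\ge e^{\ell(s-\eta)}$ such that, for all $y\in E$,*
$$(y,\ell)\text{ is }(a,0)\text{-stable},\qquad|S_\ell(y)-\ell\chi|\le\eta\ell,\qquad d_*(\mathcal E_\ell(y),\mu)\le\eta .$$

*Proof.* Take $\theta>0$ small, $n$ large, and a separated set given by admissibility with accuracy $\theta$.

Suppose that $\chi<0$, and put $a=|\chi|/2$. Since $S_j(y)+aj\le\theta n-aj$, the maximum of $S_j(y)+aj$ on $[0,n]$ is attained at some $j\le\theta n/a$. Then $(f^jy,n-j)$ is $(a,0)$-stable. Fix a partition of $M$ into $D$ sets of diameter at most $\rho$. Keep a largest class of points with the same $j$ and the same itinerary during $[0,j)$. The shortened segments remain separated, and their number drops by a factor of at most $(n+1)D^{\theta n/a}$.

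Suppose that $\chi=0$. By SH for $f^{-1}$, there are $c,C>0$ such that the strong stable $\rho$-ball of each $y$ contains a point $y'$ with $S_k(f^{-k}y')\le C-ck$ for all $k\geq0$. The points $y'$ are $(n,8\rho)$-separated. For large $n$, their segments are $2\theta$-straight and their empirical measures are $2\theta$-close to $\mu$. Put $a=\theta\le c/2$ and $k=\lceil8\theta n/c\rceil$. For $k\le j\le k+n$,
$$S_j(f^{-k}y')+aj\le C-ck/2+3\theta n<0 .$$
So the maximum of the left side on $[0,k+n]$ is attained at some $j<k$. The segment $(f^{j-k}y',n+k-j)$ is $(a,0)$-stable and contains $(y',n)$. Keep the points with the most frequent value of $j$.

In both cases only $O(\theta n)$ iterates were added or removed. The remaining estimates therefore hold if $\theta$ is small. ∎

## 4. Stages

Fix an aperiodic subshift $X$. Let $F=\sigma\times f$ act on $X\times M$, with the maximum metric.

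By Krieger's marker lemma [Kr2], for every $N$ there is a clopen set $B\subset X$ that meets every orbit and whose return time satisfies $N\le n(x)\le2N$. We call $B$ an *$N$-marker*. The visits of an orbit to $B$ are its *marker times*. They cut $\mathbb Z$ into *blocks* $[t,t')$.

A *section* is a continuous map $\psi:X\to M$ with $\psi\sigma=f\psi$. Its *exponents* are the numbers $\int\varphi\circ\psi\,d\nu$, where $\nu$ is $\sigma$-invariant.

**Definition.** A *stage with parameters* $\epsilon,b>0$ is a section $\psi$, together with a compact set $A\subset X\times M$ containing its graph, such that:

**(S1)** All exponents of $\psi$ lie in $(\chi-\epsilon,\chi)$.

**(S2)** For every $\delta>0$ there is $r\in(0,\delta]$ such that the following holds for all large $m$. Whenever $d(z,\psi x)\le r$, some $y\in W_\delta(z)$ satisfies
$$F^j(x,y)\in A\quad(0\le j\le m),\qquad d(f^my,\psi\sigma^mx)\le r,\qquad S_m(y)\ge(\chi+b)m .$$

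For a marker $B$, an open set $G\subset B\times M$ and $\eta>0$, let $A(G,\eta)$ be the closure of the set of points $F^j(x,z)$ such that $x\in B$, $0\le j<n(x)$, and
$$d(f^iz,f^iy)\le\eta\quad(0\le i<n(x))\qquad\text{for some }y\text{ with }(x,y)\in G .$$

**Lemma 4.1 (from blocks to stages).** *Given $a,C$, numbers $\eta,r_1>0$ and $L_1\geq1$, there are $\kappa>0$ and $N_0$ with the following property.*

*Let $B$ be an $N$-marker with $N\ge N_0$. Let $\xi:B\to M$ be continuous, $G\subset B\times M$ open, and $\alpha_1,\alpha_2,\alpha_3\in\mathbb R$. Suppose that, whenever $x\in B$, $n=n(x)$ and $d(z,\xi x)\le r_1$, there are points $y^\pm$ with $(x,y^\pm)\in G$ and*
$$d_u(y^\pm,z)\le L_1d(z,\xi x)+\kappa,\qquad d(f^ny^\pm,\xi\sigma^nx)\le\kappa,\tag{4.1}$$
$$(y^-,n)\text{ is }(a,C)\text{-stable},\qquad\alpha_1n\le S_n(y^-)\le\alpha_2n,\qquad S_n(y^+)\ge\alpha_3n .\tag{4.2}$$
*Then there is a section $\psi$ with graph in $A=A(G,\eta)$ and exponents in $[\alpha_1-\eta,\alpha_2+\eta]$, such that (S2) holds with $\alpha_3-\eta$ in place of $\chi+b$.*

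*Proof.* Let $N_0,L,\delta_0$ be the shadowing constants for $(a,C)$. Let $L_2,\delta_2$ be the tracking constants for $(a/4,C)$. Choose $r_*\le\min\{r_1,\delta_2\}$ such that $\delta_*=(L_1+L_2+1)r_*$ satisfies $\omega((\Lambda+1)\delta_*)\le\eta/2$. Put $\kappa=\min\{\delta_0/4,\,r_*/(12L)\}$.

*The section.* For $x\in B$, take the point $y^-$ associated with $z=\xi x$. The same point serves for all nearby $x$ if $\kappa$ is doubled. Since $B$ is compact and totally disconnected, there is a locally constant choice $y(x)$ such that $(x,y(x))\in G$, the conditions on $y^-$ in (4.2) hold, and
$$d(y(x),\xi x)\le2\kappa,\qquad d(f^{n(x)}y(x),\xi\sigma^{n(x)}x)\le2\kappa .$$
Define a continuous map $\tilde\psi:X\to M$ by $\tilde\psi(\sigma^jx)=f^jy(x)$ for $x\in B$ and $0\le j<n(x)$. By Lemma 2.3, for each $x\in X$ there is a unique point $\psi x$ with
$$d(f^j\psi x,\tilde\psi\sigma^jx)\le4L\kappa\qquad(j\in\mathbb Z).$$
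The map $\psi$ is equivariant and has closed graph, so it is a section. Its graph lies in $A$, and its exponents lie in the stated interval.

For $x\in B$, we have $d(\psi x,\xi x)\le r_*/2$, and $(\psi x,\infty)$ is $(a/4,C)$-stable. Return times are bounded, so there is $C'$ such that $(\psi x,\infty)$ is $(a/4,C')$-stable for every $x\in X$. Let $L'$ be the corresponding tracking constant.

*Property (S2).* Given $\delta$, choose $r$ small, then $T$ large, and let $m$ be large. Suppose that $d(z,\psi x)\le r$. Let $t_1<\dots<t_k$ be the marker times of $x$ in $[T,m-T]$. Form a $\delta_*$-chain as follows.

- Starting from $z$, track $\psi x$ until time $t_1$. If $L'r\le r_*/2$, this segment ends within $r_*$ of $\xi\sigma^{t_1}x$.
- On each block $[t_i,t_{i+1})$, use the point $y^+$ associated with the current endpoint.
- At time $t_k$ we are within $r_*$ of $\psi\sigma^{t_k}x$. Track that orbit, with constant $L_2$, until time $m+2N$.

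The join $y$ satisfies
$$\max\{d_u(y,z),\,d(y,\psi x)\}\le L'r+\Lambda\delta_*\lambda^T,\qquad d(f^my,\psi\sigma^mx)\le L_2r_*e^{-aT/8}.$$
By the choice of $r$ and $T$, the first bound is at most $\delta$ and the second is at most $r$. We may also assume that the orbits of $y$ and $\psi x$ are $r_*/2$-close during $[-2N,0]$.

On every block meeting $[0,m]$, the orbit of $y$ is then within $(\Lambda+1)\delta_*$ of a segment coming from $G$. So $F^j(x,y)\in A$ for $0\le j\le m$. Finally, for large $m$,
$$S_m(y)\ge(\alpha_3-\eta/2)(t_k-t_1)-(2T+4N)\|\varphi\|\ge(\alpha_3-\eta)m.\qquad∎$$

The next proposition is the inductive step. It is essential that $b'$ does not depend on $\epsilon'$.

**Proposition 4.2 (refinement).** *Let $(\psi,A)$ be a stage with parameters $\epsilon,b$, let $U\supset A$ be open, and put $b'=\frac14\min\{\epsilon,b\}$. For every $\epsilon'>0$, there is a stage $(\psi',A')$ with parameters $\epsilon',b'$ such that $A'\subset U$ and every $F$-invariant probability $\hat\mu$ carried by $A'$ satisfies*
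$$\int d(z,\psi x)\,d\hat\mu(x,z)<3\epsilon/b .\tag{4.3}$$

*Proof.* After decreasing $\epsilon'$, all exponents of $\psi$ are less than $\chi-\epsilon'$. So there is $C_0$ such that, for all $x\in X$, all $j\geq0$ and all large $m$,
$$S_j(\psi x)\le C_0+(\chi-\epsilon')j,\qquad(\chi-\epsilon)m\le S_m(\psi x)\le(\chi-\epsilon')m .\tag{4.4}$$
Let $L_1,\delta_0$ be the tracking constants for $(\epsilon',C_0)$. Make the following choices, in order.

- Choose $\eta<\frac1{10}\min\{\epsilon',b',\epsilon/b\}$ such that the closed $2\eta$-neighborhood of $A$ lies in $U$.
- Choose $\delta\le\delta_0$ with $\omega((\Lambda+1)L_1\delta)<\eta$, and take $r$ from (S2).
- Choose $m$ such that (S2) and (4.4) hold and $L_1e^{-\epsilon'm/2}\le1$.

*Feedback.* From a pair $(x,z)$ with $d(z,\psi x)\le r$, two steps of length $m$ are available. The *fast* step is the segment $(y,m)$ given by (S2), and its *score* is $S_m(y)$. The *slow* step tracks $(\psi x,m)$, and its score is $S_m(\psi x)$. Both steps start in $W_{L_1\delta}(z)$ and end within $r$ of $\psi\sigma^mx$. So they can be repeated in any order.

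Let $c$ be one of the numbers
$$c_-=\chi-\epsilon'/2,\qquad c_+=\chi+2b'.$$
Slow scores are below $cm$, and fast scores are above $cm$. After $k$ steps, take a fast step if the total score is less than $ckm$, and a slow step otherwise. The total score then always differs from $ckm$ by at most $C_1=m(\|\varphi\|+|c_-|+|c_+|)$. If $k_f$ of the $k$ steps are fast, the total score is at least $(\chi-\epsilon)km+bk_fm$. Hence
$$k_fm\le\frac{3\epsilon}{2b}\,km+\frac{C_1}{b}.\tag{4.5}$$

*Blocks.* Let $T\ge m$ and $n\gg T$. Starting from $(x,z)$, track $\psi$ for $T$ iterates. Then take $\lfloor(n-2T)/m\rfloor$ steps by the feedback rule, and track $\psi$ again until time $n$. Let $y^\pm$ be the join obtained with $c=c_\pm$.

By (2.1), its orbit is within $(\Lambda+1)L_1\delta$ of the fast segments during fast steps, and of the orbit of $\psi x$ at all other times. Therefore
$$S_j(y^-)\le2C_0+2C_1+(c_-+\eta)j\qquad(0\le j\le n).$$
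As $\chi\le0$, the segment $(y^-,n)$ is $(\epsilon'/4,\,2C_0+2C_1)$-stable. These constants do not depend on $T$ or $n$. Take $\kappa,N_0$ from Lemma 4.1 for these constants and for $\eta$, $r_1=r$ and $L_1$. Since
$$d_u(y^\pm,z)\le L_1d(z,\psi x)+\Lambda L_1\delta\lambda^T,\qquad d(f^ny^\pm,\psi\sigma^nx)\le L_1re^{-\epsilon'T/2},$$
we can fix $T$ so that (4.1) holds with $\xi=\psi$.

For all large $n$, we have $|S_n(y^\pm)-c_\pm n|\le2\eta n$. By (4.5), both points $y=y^\pm$ also satisfy
$$\operatorname{dist}(F^j(x,y),A)<\eta\quad(0\le j<n),\qquad\sum_{j<n}d(f^jy,\psi\sigma^jx)<\frac{2\epsilon}{b}\,n .\tag{4.6}$$

Take an $N$-marker $B$ with $N$ large. Let $G$ be the open set of $(x,y)\in B\times M$ satisfying (4.6) with $n=n(x)$. Lemma 4.1 gives $\psi'$ and $A'=A(G,\eta)\subset U$. The exponents of $\psi'$ lie within $3\eta$ of $c_-$, hence in $(\chi-\epsilon',\chi)$. Property (S2) holds with rate $c_+-3\eta\ge\chi+b'$.

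Along an orbit contained in $A'$, the average of $d(z,\psi x)$ over each block is at most $2\epsilon/b+\eta$. Birkhoff's theorem gives (4.3). ∎

**Proposition 4.3 (limit).** *Let $(\psi_0,A_0)$ be a stage and let $U\supset A_0$ be open. There are a compact invariant set $Y\subset U$ projecting onto $X$, and a Borel set $Y_0\subset Y$ projecting injectively to $X$, such that every invariant probability $\hat\mu$ on $Y$ satisfies*
$$\hat\mu(Y_0)=1,\qquad\int\varphi(z)\,d\hat\mu(x,z)=\chi .$$

*Proof.* Let $V_0\subset U$ be a compact neighborhood of $A_0$. Given the stage $(\psi_k,A_k)$ with parameters $\epsilon_k,b_k$, Proposition 4.2 gives a stage with
$$A_{k+1}\subset\operatorname{int}V_k,\qquad\epsilon_{k+1}\le2^{-k-1}\min\{1,b_{k+1}\}.$$
By weak\* compactness, the strict inequality (4.3) persists for all invariant measures carried by some compact neighborhood $V_{k+1}\subset V_k$ of $A_{k+1}$.

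Put $Y=\bigcap_{k\geq0}\bigcap_{j\in\mathbb Z}F^{-j}V_k$. For each $x$, every accumulation point of $(x,\psi_kx)$ lies in $Y$. So $Y$ projects onto $X$. Let
$$Y_0=\{(x,z)\in Y:\psi_kx\to z\}.$$
If $\hat\mu$ is an invariant probability on $Y$, then $\sum_k\int d(z,\psi_kx)\,d\hat\mu\le\sum_k3\epsilon_k/b_k<\infty$. So $\hat\mu(Y_0)=1$. By (S1), $\int\varphi(z)\,d\hat\mu=\lim_k\int\varphi(\psi_kx)\,d\hat\mu=\chi$. ∎

## 5. Coding, and the proof of Theorem A

We prove a more precise statement, which is also needed for Theorem B. Write $\mathcal B_n(X)$ for the set of words of length $n$ in $X$, and $[v]=\{x:x_0=v\}$.

**Proposition 5.1.** *Let $X$ be an aperiodic subshift. To each symbol $v$ assign a finite convex combination $(\mu_v,s_v)$ of admissible pairs. For a word $w$, put $s(w)=\sum_js_{w_j}$. Suppose that, for some $\gamma>0$ and all large $n$,*
$$\sum_{w\in\mathcal B_n(X)}e^{-s(w)}\le e^{-\gamma n}.\tag{5.1}$$
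*Let $\tau>0$, and let $O\subset M$ be nonempty and open. Then there are a compact invariant set $K$ and a continuous factor map $\pi:K\to X$ satisfying (1) and (2) of Theorem A. Moreover, every invariant probability $\mu$ on $K$ satisfies*
$$\mu(O)>0,\qquad d_*\Big(\mu,\sum_v\pi_*\mu([v])\,\mu_v\Big)<\tau .\tag{5.2}$$

*Proof.* Write $(\mu_v,s_v)=\sum_ip_i(v)(\mu^i,s^i)$, with finitely many admissible pairs $(\mu^i,s^i)$. Put $n_i(w)=\sum_jp_i(w_j)$. Then $\sum_in_i(w)=|w|$ and $s(w)=\sum_in_i(w)s^i$.

**Step 1: constants.** Take $b_0,q,P$ from Lemma 3.2, and let $\Gamma=P\cup\{f^jq:j\in\mathbb Z\}$. This set is compact, $q$ is isolated in it, and its only invariant measure is carried by $P$. So, for some $C_\Gamma$,
$$S_j\le C_\Gamma+(\chi-2b_0)j\quad\text{on }\Gamma\qquad(j\geq0).\tag{5.3}$$
Choose $\rho<\tau/4$ so small that:

- all the pairs $(\mu^i,s^i)$ are admissible at scale $10\rho$;
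- the $\rho$-ball around $q$ lies in $O$, and $d(q,\Gamma\setminus\{q\})>2\rho$;
- every sufficiently long segment $(y,\ell)$ in the $2\rho$-neighborhood of $\Gamma$ has $S_\ell(y)<(\chi-b_0)\ell$.

The last property follows from (5.3) for one large $j$, by continuity.

Partition $M$ into $D$ sets of diameter at most $\rho$. Choose $\beta\in(0,\frac12)$ and then $\eta>0$ such that
$$2\beta\big(\max_is^i+\log D\big)+\eta<\gamma,\qquad2\beta+\eta<\tau/2,\qquad\eta<\min\{\rho/2,\ \beta b_0/20\}.\tag{5.4}$$

Let $a\le2b_0$ be valid in Lemma 3.4 for this $\eta$ and all $i$. Choose $\delta$ with $\omega((\Lambda+1)\delta)<\eta$. Let $L_1,\delta_0$ be the tracking constants for $(a,C_\Gamma)$, and let $T$ be the connecting time for $(a,C_\Gamma)$ and $\delta$. Put $r_1=\min\{\delta_0,\delta/L_1\}$.

Now take sets $E_i$ and lengths $\ell_i$ from Lemma 3.4. The segments $(y,\ell_i)$ with $y\in E_i$ are the *letters of type $i$*. Put
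$$g_i=\lceil\beta\ell_i\rceil,\qquad\bar\ell_i=g_i+T+\ell_i .$$
We take $\ell_i$ so large that:

- $g_i+T\le\frac32\beta\ell_i$ and $2T\|\varphi\|\le\eta\ell_i$;
- Lemma 3.2(b) applies with radius $\delta$ and time $g_i$;
- no letter is contained in the $2\rho$-neighborhood of $\Gamma$.

The last condition holds for long letters because their averages of $\varphi$ are at least $\chi-\eta>\chi-b_0$.

Finally, let $m\ge T+\max_i\bar\ell_i$, and let $N$ be large depending on $m$. Both will be fixed in Step 5.

**Step 2: templates.** Let $w$ be a word of length $n\in[N,2N]$. A *template* for $w$ prescribes points of $M$ at some times in $[0,n)$ and leaves the other times free. It consists, in order, of:

- the *head* $q,fq,\dots,f^{m-1}q$;
- for each $i$ in turn, $k_i=\lfloor(n_i(w)-2m-T)^+/\bar\ell_i\rfloor$ *cells*, each made of $g_i+T$ free times followed by an arbitrary letter of type $i$;
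- $T$ free times;
- the *tail* $f^{-m'}q,\dots,f^{-1}q$, where $m'$ makes the total length equal to $n$.

For large $N$ there is at least one cell. It follows that $m'\ge m$. Also, $m'$ is bounded independently of $N$. Hence, for large $N$,
$$n_i(w)-k_i\ell_i\ge0,\qquad\sum_i\big(n_i(w)-k_i\ell_i\big)\le2\beta n .\tag{5.5}$$
A point *follows* a template if, at each prescribed time, its orbit is at distance less than $\rho$ from the prescribed point.

**Step 3: the code.** We choose one template for each word, so that no point follows the templates of two different words of the same length.

Order $\mathcal B_n(X)$ by nondecreasing $s(w)$. By (5.1), the word $w$ has at most $e^{s(w)-\gamma n}$ predecessors. By (5.5), the number of templates for $w$ is at least
$$\exp\big(s(w)-2\beta n\max_is^i-\eta n\big).$$

Consider the template already chosen for one predecessor. Classify the points that follow it by their itineraries at its free times. There are at most $D^{2\beta n}$ classes, and two points in one class stay $2\rho$-close during $[0,n)$. In contrast, points following different templates for $w$ are more than $3\rho$ apart at some time. So each predecessor excludes at most $D^{2\beta n}$ templates for $w$. By (5.4), some template remains available.

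**Step 4: decoding.** Fix an $N$-marker $B$. Let $U$ be the open set of pairs $(x,z)$ such that $f^tz$ follows the template of $x_{[t,t')}$, where $[t,t')$ is the block of $x$ containing $0$.

*Claim: the projection of $\bigcap_{j\in\mathbb Z}F^{-j}U$ to $M$ is injective.*

Suppose that $(x,z)$ and $(x',z)$ lie in this set, and let $t$ be a marker time of $x$. Then $d(f^tz,q)<\rho$, and the orbit of $z$ is $\rho$-close to $\Gamma$ during $[t-m,t+m)$.

If $t$ were outside the heads and tails of $x'$, this interval would contain a whole letter of a template of $x'$. That letter would lie in the $2\rho$-neighborhood of $\Gamma$, which is impossible. So $x'$ prescribes some point $f^jq$ of a head or tail at time $t$, and $d(f^jq,q)<2\rho$. This forces $j=0$. Thus $t$ is a marker time of $x'$.

By symmetry, $x$ and $x'$ have the same blocks. Step 3 now gives $x=x'$.

**Step 5: a stage inside $U$.** Let $x\in B$, $n=n(x)$ and $d(z,q)\le r_1$. For each sign, form a $\delta$-chain along the template of $x_{[0,n)}$, as follows.

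- Starting from $z$, track the head.
- In each cell, spend $g_i$ iterates on a segment of the chosen sign from Lemma 3.2(b). Then connect to the letter by Lemma 2.2.
- After the last cell, connect to the tail.

Let $y^\pm$ be the join. At the prescribed times, its orbit is at distance less than $\eta$ from the template. Let $G\subset B\times M$ be the open set defined by this property. Then $A(G,\eta)\subset U$, because $2\eta<\rho$.

The sum $S$ of $\varphi$ along the orbit of $y^\pm$ over a cell of type $i$ satisfies
$$\pm(S-\chi\bar\ell_i)\ge b_0g_i-2T\|\varphi\|-\eta\ell_i-\eta\bar\ell_i\ge7\eta\bar\ell_i .$$
Together with (5.3), this gives
$$S_j(y^-)\le C+(\chi-7\eta)j\qquad(0\le j\le n),$$
with $C$ independent of $m$ and $N$. So $(y^-,n)$ is $(7\eta,C)$-stable.

Take $\kappa,N_0$ from Lemma 4.1 for these constants and for $\eta,r_1,L_1$. Fix $m$ so large that $\Lambda\delta\lambda^m\le\kappa$ and $\delta e^{-am/2}\le\kappa$. Then (4.1) holds with $\xi\equiv q$. Fix $N\ge N_0$ so large that Steps 2 and 3 apply and
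$$S_n(y^-)\le(\chi-6\eta)n,\qquad S_n(y^+)\ge(\chi+6\eta)n .$$
Lemma 4.1 gives a stage $(\psi_0,A(G,\eta))$ with parameters $\epsilon=2\|\varphi\|+1$ and $b=5\eta$.

**Step 6: conclusion.** Take $Y\subset U$ from Proposition 4.3. By Step 4, $Y$ projects homeomorphically onto a compact invariant set $K\subset M$. Let $\pi$ be the inverse of this projection, followed by the projection to $X$.

Proposition 4.3 gives (2). It also shows that every invariant measure on $K$ has exponent $\chi$, which gives (1).

Every orbit in $K$ visits $O$ at each marker time, so $\mu(O)\ge1/(2N)$. Let $g:M\to[0,1]$ be $1$-Lipschitz, and let $z$ follow the template of a word $w$ of length $n$. Since $\sum_j\mu_{w_j}=\sum_in_i(w)\mu^i$, Lemma 3.4 and (5.5) give
$$\Big|\sum_{j<n}\Big(g(f^jz)-\int g\,d\mu_{w_j}\Big)\Big|\le(\rho+\eta+2\beta)n .$$
As $\rho+\eta+2\beta<\tau$, Birkhoff's theorem gives (5.2). ∎

**Proof of Theorem A.** First let $X$ be any aperiodic subshift with $h_{\rm top}(X)<H^*$. Replacing $(f,\chi,\sigma)$ by $(f^{-1},-\chi,\sigma^{-1})$ if necessary, assume that $\chi\le0$. By Lemma 3.1(b), there is an admissible pair $(\mu,s)$ with $s>h_{\rm top}(X)$. Assign this pair to every symbol. Then (5.1) holds, and Proposition 5.1 gives $K$ and $\pi$.

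If $X$ is minimal, replace $K$ by a minimal subset. It still maps onto $X$ and satisfies (1) and (2).

Return to the original $(f,\chi)$. The entropies of aperiodic subshifts are dense in $[0,\infty)$: take products of shifts of finite type with a Sturmian shift. The variational principle on the corresponding sets $K$ gives the first inequality in
$$H^*\le\sup\{h_\mu(f):\mu\in\mathcal M_{\rm erg,\chi}\}\le H(\chi)\le H^*.$$
The second is Bowen's inequality for sets of full measure [Bo]. The third is Lemma 3.1(a). So the three numbers coincide, and they are positive by Lemma 3.3. ∎

## 6. Proof of Theorem B

By time reversal and Theorem A, we may assume that $\chi\le0$. Let $\mathcal M(f)$ be the space of invariant probabilities. The entropy is affine on $\mathcal M(f)$. It is also upper semicontinuous, because $f$ is entropy expansive [DFPV, LVY]. Put
$$Q_0=\{(\mu,s):\mu\in\mathcal M_{\rm erg,\chi},\ s=0\text{ or }0<s<h_\mu(f)\}.$$
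These pairs are admissible by Lemma 3.1(c). Let $Q$ be their closed convex hull in $\mathcal M(f)\times\mathbb R$. Every $(\mu,s)\in Q$ satisfies
$$\int\varphi\,d\mu=\chi,\qquad s\le h_\mu(f),\qquad(\mu,s')\in Q\ \text{ for }0\le s'\le s .\tag{6.1}$$

Let $\mathcal G$ be the set of continuous paths $g:[0,1]\to\mathcal M(f)$ from $\mu_0$ to $\mu_1$ such that $(g(t),u(t))\in Q$ for all $t$. It is complete in the uniform metric.

The set $\mathcal G$ is nonempty. If $u$ is affine, it contains $g_0(t)=(1-t)\mu_0+t\mu_1$. If $\max u<H(\chi)$, choose $(\mu^*,s^*)\in Q_0$ with $s^*>\max u$. Put $s(t)=(1-t)u(0)+tu(1)$ and $c=(u-s)^+/(s^*-s)$. Then $(1-c)g_0+c\mu^*\in\mathcal G$.

**Lemma 6.1.** *Let $g\in\mathcal G$, let $J\subset(0,1)$ be a compact interval, let $\tau>0$, and let $O$ be nonempty and open. There is a continuous map $g':J\to\mathcal M_{\rm erg,\chi}$ such that, for all $t\in J$,*
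$$d_*(g'(t),g(t))<2\tau,\qquad g'(t)(O)>0,\qquad u(t)\le h_{g'(t)}(f)<u(t)+\tau .$$

*Proof.* Since $\max_Ju<H(\chi)$, some pair in $Q_0$ has second coordinate above $\max_Ju$. For $t\in J$, mix a little of this pair with $(g(t),u(t))$ and approximate. This gives a finite convex combination $(\mu,s)$ of elements of $Q_0$ with $d_*(\mu,g(t))<\tau$ and $s>u(t)$.

Both inequalities persist near $t$. A partition of unity therefore gives finitely many such pairs $(\mu_v,s_v)$, $v\in V$, with $s_v>0$, and a continuous probability vector $p(t)$, such that on $J$
$$d_*\Big(\sum_vp_v(t)\mu_v,\ g(t)\Big)<\tau,\qquad\sum_vp_v(t)s_v>u(t).$$
Choose $\epsilon\in(0,\tau)$ such that $4\epsilon<\min_vs_v$ and $4\epsilon<\sum_vp_v(t)s_v-u(t)$ on $J$.

Let $R$ be a large integer, let $m_v=\lfloor e^{R(s_v-2\epsilon)}\rfloor$, and let $\theta\in(\frac1{R+1},\frac1R)$ be irrational. In a Sturmian sequence with frequency $\theta$ of ones, the ones cut $\mathbb Z$ into intervals of lengths $R$ and $R+1$. On each interval, write one color $v\in V$ at all positions, and a label from $\{1,\dots,m_v\}$ at the first position. All the sequences obtained in this way form an aperiodic subshift $X$.

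Assign $(\mu_v,s_v)$ to every symbol of color $v$. There are $n+1$ Sturmian words of length $n$. Each complete interval contributes to the sum in (5.1) a factor of at most
$$\sum_vm_ve^{-Rs_v}\le\#V\,e^{-2\epsilon R}<1,$$
and the two incomplete intervals contribute a bounded factor. So (5.1) holds. Take $K$ and $\pi$ from Proposition 5.1.

For $t\in J$ and $\zeta\in[0,1]$, define a measure $\nu_{t,\zeta}$ on $X$ as follows. Choose the intervals according to the Sturmian measure. Independently for each interval, choose the color $v$ with law $p(t)$. Then choose the label with law $(1-\zeta)\delta_1+\zeta\,\mathrm{Unif}\{1,\dots,m_v\}$.

This measure is a factor of the product of an irrational rotation and a Bernoulli shift, so it is ergodic. It depends continuously on $(t,\zeta)$, and it gives color $v$ the frequency $p_v(t)$. Its entropy is
$$\theta\Big(\mathsf H(p(t))+\sum_vp_v(t)\mathsf H_v(\zeta)\Big),$$
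where $\mathsf H(p(t))$ and $\mathsf H_v(\zeta)$ are the Shannon entropies of the color and label laws.

This expression is continuous, and strictly increasing in $\zeta$. For large $R$, it is less than $\epsilon$ at $\zeta=0$, and greater than $\sum_vp_v(t)s_v-3\epsilon>u(t)+\epsilon$ at $\zeta=1$. So it equals $u(t)+\epsilon$ for a unique $\zeta(t)$, which is continuous in $t$. By (5.2), the path $g'(t)=\pi_*^{-1}\nu_{t,\zeta(t)}$ has the required properties. ∎

We finish with a Baire argument. The ergodic measures form a $G_\delta$ subset $\bigcap_k\mathcal U_k$ of $\mathcal M(f)$, with each $\mathcal U_k$ open. Let $(O_k)$ be a countable base of nonempty open sets of $M$. For $k\geq1$ and $l\geq3$, let $\mathcal G_{k,l}$ be the set of $g\in\mathcal G$ such that, for all $t\in[1/l,1-1/l]$,
$$g(t)\in\mathcal U_k,\qquad g(t)(O_k)>0,\qquad h_{g(t)}(f)<u(t)+1/k .$$
By semicontinuity and compactness, $\mathcal G_{k,l}$ is open.

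It is also dense. Given $g\in\mathcal G$, apply Lemma 6.1 with $J=[\frac1{2l},1-\frac1{2l}]$, $O=O_k$ and any $\tau<1/k$. Let $c:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[1/l,1-1/l]$ and to $0$ outside $J$. Since $(g'(t),u(t))\in Q$ and $Q$ is convex, the path $(1-c)g+cg'$ lies in $\mathcal G_{k,l}$. It is within $2\tau$ of $g$.

By Baire's theorem, some path $g$ lies in every $\mathcal G_{k,l}$. For $0<t<1$, the measure $g(t)$ is ergodic, has full support, and has entropy at most $u(t)$. By (6.1), its exponent is $\chi$ and its entropy is exactly $u(t)$. ∎
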